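\documentclass[preprint,12pt]{elsarticle}

\usepackage{amssymb,amsmath}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{example}{Example}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\newtheorem{conjecture}{Conjecture}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\PL}{PL}

\begin{document}
\begin{frontmatter}

\title{Sharp bounds for decompositions of Sturmian words to palindromes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Frid proved that the palindromic length of prefixes of a Sturmian word is unbounded. We find the extreme rates of its growth, for factors as well as for prefixes of characteristic words. Every Sturmian factor of length $N$ is a concatenation of at most $\log_{2+\sqrt3}N+6$ palindromes, and the base $2+\sqrt3$ is optimal. For every directive sequence, the central word of order $n$ has a prefix of palindromic length at least $\lfloor (n+4)/3\rfloor$ and no factor of palindromic length greater than $n$, and both bounds are attained. For factors of the Fibonacci word of length at most $N$, the greatest palindromic length is $\ln N/(3\ln\varphi)+O(1)$, where $\varphi$ is the golden ratio.
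\end{abstract}

\end{frontmatter}

\section{Introduction}
The {\it palindromic length} $\PL(W)$ of a finite word $W$ is the least number of palindromes whose concatenation is $W$. Frid, Puzynina and Zamboni \cite{fpz} conjectured that it is unbounded on the factors of every aperiodic infinite word, and proved this for a class containing all words which avoid some power. Frid \cite{frid} settled the case of Sturmian words by means of extended Ostrowski numeration systems. The general conjecture was later proved by Rukavicka \cite{ruk}.

These results do not give the rate of growth. Ambro\v{z} and Pelantov\'a \cite{ap} showed that in Sturmian words the growth can be arbitrarily slow, and that a Sturmian factor of length $N$ has palindromic length at most $(8/\ln 2+o(1))\ln N$. For the Fibonacci word, Khaziev and Kuptsov \cite{kk} found the palindromic length of prefixes with certain very sparse Zeckendorf representations; their values are of order at most $\sqrt{\ln N}$. A precise logarithmic rate had been predicted by Frid \cite{frid2}.

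\begin{conjecture}\label{c:fib}
For $k\geq1$, the prefix of the Fibonacci word whose length has the Zeckendorf representation $(100)^{2k-1}101$ is of palindromic length $2k+1$.
\end{conjecture}

This corresponds to the rate $\ln N/(3\ln\varphi)$, where $\varphi=(1+\sqrt5)/2$. It was left open in \cite{ap} whether factors which are not prefixes can give a greater constant.

In this paper we prove optimal bounds in both directions. Let $c_n$ be the central word determined by the first $n$ terms of a directive sequence. Denote by $M_n$ and $M_n^*$ the greatest palindromic length of its prefixes and of its factors, respectively. Theorem \ref{t:main} states that for every directive sequence,
\[\left\lfloor\frac{n+4}{3}\right\rfloor\leq M_n\leq M_n^*\leq n.\]
The upper bound is an equality if all terms of the sequence are at least 4. For the Fibonacci word, the lower bound is equal to $M_n^*$ whenever $n\not\equiv1\pmod 3$. We also obtain Conjecture \ref{c:fib} and a negative answer to the question from \cite{ap}.

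In terms of the length, Theorem \ref{t:log} states that every non-empty Sturmian factor $W$ satisfies
\[\PL(W)\leq\frac{\ln|W|}{\ln(2+\sqrt3)}+6,\]
and that this is sharp up to the additive constant. So the constant $8/\ln2\approx11.54$ of \cite{ap} is replaced by the best possible one, approximately $0.7593$. It is attained by the directive sequence $(2,1,2,1,\ldots)$, whereas the Fibonacci word gives only about $0.6927$.

Our arguments use the triangle inequality for the palindromic length due to Saarela \cite{saarela}, and the singular words of Wen and Wen \cite{ww} and Melan\c{c}on \cite{mel}. The idea of treating a palindrome as a reflection acting at one level of the directive sequence comes from \cite{frid}.

Section \ref{s:2} fixes the notation. Section \ref{s:3} contains the inequalities behind the upper bounds: they concern the two words obtained by cutting a circular standard word at two points. Section \ref{s:4} describes shortest paths in a graph of palindromes, which gives the lower bounds. The main theorems are deduced in Section \ref{s:5}.

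\section{Notation and standard words}\label{s:2}
We follow the notation of \cite{frid}; for the classical facts below, see \cite{dlm,lothaire}. A {\it position} in a word $z$ is a place between two letters or at an end, and $z(x..y]$ is the factor $z[x+1]\cdots z[y]$ between the positions $x$ and $y$. The reversal of $W$ is denoted by $W^R$. We write $W\sim W'$ if $W$ and $W'$ are conjugate. The empty word has palindromic length 0.

For a {\it directive sequence} $(d_i)_{i\geq0}$ of positive integers, put
\[s_{-1}=b,\quad s_0=a,\quad s_{i+1}=s_i^{d_i}s_{i-1},\quad q_i=|s_i|.\]
The limit $w$ of the words $s_i$ is the {\it characteristic} word. Up to exchanging the letters, each Sturmian word has the same factors as one of these words.

For $i,j\geq0$, one of the words $s_i^{j+1}s_{i-1}$ and $s_i^js_{i-1}s_i$ is of the form $Cab$ and the other one is $Cba$, with the same palindrome $C$. For $j=0$, this palindrome is the {\it central word} $c_i$. It is the prefix of $w$ of length $q_i+q_{i-1}-2$.

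Put $D_i=d_0+\cdots+d_{i-1}$, so that $D_0=0$, and define
\[\sigma_0=a,\qquad \sigma_{D_i+j}=s_i^js_{i-1}\quad(1\leq j\leq d_i).\]
Then $\sigma_{D_i}=s_i$, and $\sigma_{D_i+j}\sim s_i^js_{i-1}$ holds also for $j=d_i+1$.

\begin{lemma}[\cite{saarela}]\label{l:tri}
For all words $X,Y$, each of the numbers $\PL(X)$, $\PL(Y)$, $\PL(XY)$ is at most the sum of the other two.
\end{lemma}

Thus the palindromic length of the factor between two positions of a word is a distance on its positions.

\begin{lemma}\label{l:split}
Let $X=s_i$ and $Y=s_i^js_{i-1}$, where $i,j\geq0$. If $0\leq t\leq|XY|-2$, then the conjugate of $XY$ starting at position $t$ is $X'Y'$ with $X'\sim X$ and $Y'\sim Y$. Moreover, $X'Y'\sim XY$ and $X'\sim X$ always imply $Y'\sim Y$.
\end{lemma}
\noindent {\sc Proof.} Let $C$ be the common prefix of $XY$ and $YX$ of length $|XY|-2$. Both $C$ and $XC$ are prefixes of $XYX$, so $XC$ has period $|X|$, and its factors of length $|X|$ are conjugates of $X$. The same argument for the prefix $YC$ of $YXY$ completes the first statement.

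In the only remaining conjugate, the prefix of length $|X|$ is obtained from $X$ by erasing its last letter and putting the other letter in front. It is not a conjugate of $X$, which gives the second statement. \hfill $\Box$

\section{Properties of cuts of standard words}\label{s:3}

\begin{definition}{\rm
For a word $Z$, let $\pi(Z)$ be the maximum of $\min(\PL(X),\PL(Y))$ over all $X,Y$ with $XY\sim Z$. We call $X$ and $Y$ the two {\it arcs} of a {\it cut} of $Z$. Put $p(m)=\max_{0\leq l\leq m}\pi(\sigma_l)$.
}\end{definition}

Since $|\sigma_0|=1$, $|\sigma_1|=2$, $|\sigma_2|=3$ and $|\sigma_3|\leq5$, we have $p(0)=0$, $p(1)=p(2)=1$ and $p(3)\leq2$. The goal of this section is the following theorem.

\begin{theorem}\label{t:cuts}
For every directive sequence,
\begin{align}
p(D_{i+1}+1)&\leq p(D_i)+1 &&(i\geq0),\label{e:A}\\
p(m+3)&\leq p(m)+1 &&(m\geq1),\label{e:B}\\
p(D_{i+1}+2)&\leq p(D_i-2)+2 &&(i\geq3),\label{e:C}\\
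p(D_{i+1}+3)&\leq p(D_i-1)+2 &&(i\geq3).\label{e:D}
\end{align}
\end{theorem}

Fix $i\geq0$ and write $q=q_i$, $g=q_{i-1}$. All congruences in this section are modulo $q$. Let $\Lambda$ be the two-sided word of period $q$ with $\Lambda(1..q+1]=s_i$, and let $\delta(x,y)$ be the palindromic length of its factor between the positions $x$ and $y$. Let $e$ be the last letter of $s_i$ and $\bar e$ the other letter. The words
\[H=\bar e\,s_i\,e^{-1},\qquad B_j=\Lambda(0..jq+g]=e\,s_i^js_{i-1}\,\bar e^{-1}\quad(j\geq0)\]
are palindromes; $H$ is the singular word of length $q$. Since all $B_j$ are palindromes, $\Lambda$ is invariant under the reflections $t\mapsto g+jq-t$, $j\in\mathbb Z$. Hence Lemma \ref{l:tri} gives
\begin{equation}\label{e:refl}
\delta(x,y)\leq1+\delta(g-x,t)\quad\mbox{for all } t\equiv y.
\end{equation}
Taking for $t$ the two consecutive values which surround $g-x$, we get
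\begin{equation}\label{e:per}
\delta(x,y)\leq 1+\pi(s_i)\leq1+p(D_i).
\end{equation}

Call the words $s_i^{j+1}s_{i-1}$, $j\geq0$, {\it blocks}. We have $\bar e\,s_i^{j+1}s_{i-1}\,\bar e^{-1}=HB_j$, so a product of blocks is conjugate to a product of words $HB_j$. When we count copies of $H$ in such a product, we mean only the displayed ones. The word $H$ differs from $\Lambda(0..q]$ only in the first letter, and so it differs from $\Lambda(g..g+q]$ only in the last letter. It follows that a factor of the product containing no complete copy of $H$ is a factor of $\Lambda$, and that a factor containing exactly one is of the form
\[Q(x,y)=\Lambda(0..x]^R\,H\,\Lambda(0..y],\qquad x,y\geq0.\]
Note that $Q(y,x)=Q(x,y)^R$. Denote by $\widetilde\Lambda$ the word $\Lambda(0..\infty)$ with its first letter changed; it is equal to $H\Lambda(0..\infty)$.

\begin{proposition}\label{p:moves}
For all $x,y\geq0$, the number $\PL(Q(x,y))$ is at most each of the following:
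\begin{itemize}
\item[(a)] $1+\delta(x,y)$;
\item[(b)] $1+\PL\big(\Lambda(0..x]^R\,\widetilde\Lambda(0..t]\big)$, where $t\geq1$ and $t\equiv g-y$;
\item[(c)] $2+\delta(g-x,t)$, where $t\equiv y$ or $t\equiv y-g\not\equiv0$.
\end{itemize}
\end{proposition}
\noindent {\sc Proof.} The word $Q(x,x)$ is a palindrome, and so is the factor of $\widetilde\Lambda$ between the positions $t$ and $q+y$ in (b). So (a) and (b) follow from Lemma \ref{l:tri}. The case $t\equiv y$ of (c) follows from (a) and \eqref{e:refl}.

If $y\not\equiv g$, apply (b) with the value $t_0\equiv g-y$ such that $0<t_0<q$. The word in (b) is then $\Lambda(g-x..g+t_0]$, which is the reversal of $\Lambda(-t_0..x]$. As $-t_0\equiv y-g$, it remains to use \eqref{e:refl}. \hfill $\Box$

\medskip
The word $\sigma_{D_{i+1}+2}\sim s_{i+1}\cdot s_is_{i+1}$ is conjugate to $HB_{d_i-1}HB_{d_i}$. Put $n=|B_{d_i-1}|$, so that $n\equiv g$. In any cut of this word, either one arc is a factor of $\Lambda$, or the two arcs are
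\begin{equation}\label{e:arcs}
W=Q(y,x),\qquad W'=Q(n-x,n+q-y)
\end{equation}
for some $0\leq x\leq n$ and $0\leq y\leq n+q$.

\begin{example}{\rm
For the Fibonacci word, where all $d_i$ are equal to 1, and for $i=2$, we have $H=bab$, $B_0=aa$ and $B_1=aabaa$. The values $x=0$, $y=3$ give the cut of $s_5$ into $W=baabab$ and $W'=aababaa$, of palindromic lengths 3 and 1.
}\end{example}

\begin{proposition}\label{p:two}
If $D_{i+1}\geq2$, then $\pi(\sigma_{D_{i+1}+2})\leq1+p(D_{i+1}-1)$.
\end{proposition}
\noindent {\sc Proof.} By \eqref{e:per}, it suffices to consider the arcs \eqref{e:arcs}. We refer to the parts of Proposition \ref{p:moves} by their letters.

If $x\leq y\leq x+q$, then (a) and the reflection $t\mapsto n+q-t$ give $\PL(W)\leq1+\delta(x,y)$ and $\PL(W')\leq1+\delta(y,x+q)$. One of these bounds is at most $1+\pi(s_i)$.

The case $y>x+q$ turns into the case $y<x$ if we exchange and reverse the arcs. So let $y<x$, and put $Z=\widetilde\Lambda(0..n]$. This word is conjugate to $s_i^{d_i-1}s_{i-1}$, and thus $\pi(Z)\leq p(D_{i+1}-1)$. There are three possibilities.

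If $y\geq1$, then (a) gives $\PL(W)\leq1+\PL(Z(y..x])$, and (b) with $t=y$ gives $\PL(W')\leq1+\PL(Z(x..n]Z(0..y])$. These two words form a cut of $Z$.

If $y=0$ and $x<n$, then (a) gives $\PL(W)\leq1+\PL(Z(n-x..n])$, and (b) with $t=n-x$ gives $\PL(W)\leq1+\PL(Z(0..n-x])$. Again we have a cut of $Z$.

If $y=0$ and $x=n$, then $W=HB_{d_i-1}$ and $\PL(W)\leq2=1+p(1)$. \hfill $\Box$

\begin{proposition}\label{p:three}
If $i\geq3$, then
\begin{align*}
\pi(\sigma_{D_{i+1}+3})&\leq\max\big(1+p(D_i),\,2+p(D_i-1)\big),\\
\pi(\sigma_{D_{i+1}+2})&\leq\max\big(1+p(D_i),\,2+p(D_i-2)\big).
\end{align*}
\end{proposition}
\noindent {\sc Proof.} Arcs which are factors of $\Lambda$ are covered by \eqref{e:per}. If each of $x,y$ is congruent to $0$ or $g$, then $\delta(x,y)\leq2$ and $\PL(Q(x,y))\leq3$, which is also within both bounds. Put $d=d_{i-1}$. By Lemma \ref{l:split}, for $t\not\equiv0$ we have
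\begin{equation}\label{e:gaps}
\Lambda(t..t+g]\sim s_{i-1},\qquad \Lambda(t+g..t+q]\sim s_{i-1}^{d-1}s_{i-2}.
\end{equation}

The word $\sigma_{D_{i+1}+3}$ is conjugate to $s_{i+1}^3s_i$ or, if $d_{i+1}=1$, to $s_{i+1}(s_is_{i+1})^2$. So it is conjugate to a product of three blocks, and one arc of any cut contains at most one copy of $H$. Up to reversal, we may assume that this arc is $Q(x,y)$ with $y\not\equiv g$. By \eqref{e:gaps}, the positions congruent to $y-g$ or $y$ divide $\Lambda$ into conjugates of words $\sigma_l$ with $l\leq D_i-1$. The position $g-x$ cuts one of these pieces, so $\delta(g-x,t)\leq p(D_i-1)$ for one of its ends $t$. Proposition \ref{p:moves}(c) now gives the first inequality.

For the second one, consider the arcs \eqref{e:arcs}. Up to reversal, they are $Q(x,y)$ and $Q(x',y')$ with $x'\equiv g-x$, $y'\equiv g-y$. This description is symmetric in $x$ and $y$, so we may assume that $y\not\equiv0,g$. Apply Proposition \ref{p:moves}(c) to both arcs, and reflect $\Lambda$ for the second one. We get
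\[\min(\PL(W),\PL(W'))\leq2+\delta(g-x,t)\quad\mbox{for all } t\equiv y-g,\ y,\ y+g.\]
It remains to check that these positions $t$ divide $\Lambda$ into conjugates of words $\sigma_l$ with $l\leq D_i-2$.

Let $d\geq2$. By \eqref{e:gaps}, the pieces $\Lambda(y-g..y]$ and $\Lambda(y..y+g]$ are conjugate to $s_{i-1}$, and $\Lambda(y..y-g+q]\sim s_{i-1}^{d-1}s_{i-2}$. By Lemma \ref{l:split}, the third piece $\Lambda(y+g..y-g+q]$ is conjugate to $s_{i-1}^{d-2}s_{i-2}$.

Let $d=1$, and put $g'=q-g=q_{i-2}$. By \eqref{e:gaps}, the pieces $\Lambda(y-g'..y]$ and $\Lambda(y..y+g']$ are conjugate to $s_{i-2}$, and $\Lambda(y..y+g]\sim s_{i-1}$. By Lemma \ref{l:split}, the third piece $\Lambda(y+g'..y+g]$ is conjugate to $s_{i-2}^{d_{i-2}-1}s_{i-3}$. In both cases the pieces are as required. \hfill $\Box$

\medskip
\noindent {\sc Proof of Theorem \ref{t:cuts}.} In a cut of a single block, one arc contains no copy of $H$. So \eqref{e:per} gives $\pi(\sigma_{D_i+j})\leq1+p(D_i)$ for all $i$ and $1\leq j\leq d_i+1$, which proves \eqref{e:A}.

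For $m\geq1$, write $m+3=D_i+j$ with $2\leq j\leq d_i+1$. Then $\pi(\sigma_{m+3})\leq1+p(m)$, by \eqref{e:A} if $j\geq3$ and by Proposition \ref{p:two} if $j=2$. Together with $p(3)\leq1+p(1)$, this proves \eqref{e:B}.

For $i\geq3$, we now have $p(D_{i+1}+1)\leq1+p(D_i)\leq2+p(D_i-2)$. So \eqref{e:C} and \eqref{e:D} follow from Proposition \ref{p:three}. \hfill $\Box$

\begin{corollary}\label{c:upper}
For every $i\geq0$, we have $p(D_i)\leq\min(i,\lfloor D_i/3\rfloor+1)$. Factors of $c_{i+1}$ have palindromic length at most $p(D_i)+1$. Factors of $w$ shorter than $q_{i+1}$ have palindromic length at most $p(D_i)+2$.
\end{corollary}
\noindent {\sc Proof.} The first statement follows from \eqref{e:A}, \eqref{e:B} and the initial values of $p$. The second one follows from \eqref{e:per}, since $c_{i+1}$ is a factor of $B_{d_i+1}$. Finally, $w$ is a product of the blocks $s_{i+1}$ and $s_is_{i+1}$, so $\bar ew$ is a product of the words $HB_{d_i-1}$ and $HB_{d_i}$. A factor shorter than $q_{i+1}$ contains at most one copy of $H$, and we apply Proposition \ref{p:moves}(a) and \eqref{e:per}. \hfill $\Box$

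\section{Palindromes and their graph}\label{s:4}
Let $\alpha=[0;d_0+1,d_1,d_2,\ldots]$. Define a two-sided word $z$ by putting $z(t..t+1]=b$ if $\lfloor(t+1)\alpha\rfloor>\lfloor t\alpha\rfloor$, and $z(t..t+1]=a$ otherwise. Then $z(1..N+1]=w(0..N]$, see \cite{lothaire}. The letter $z(t..t+1]$ determines, and is determined by, the difference $\theta_{t+1}-\theta_t$, where $\theta_t$ is the fractional part of $t\alpha$. Since $\theta_{-t}=1-\theta_t$ for $t\neq0$, the word $z(-t..-1]$ is the reversal of $z(1..t]$.

For $t\geq1$, let $u(t)$ and $v(t)$ be the indices of the least and of the greatest of $\theta_1,\ldots,\theta_t$. We call $(u(t),v(t))$ the {\it pair} of $t$. We need the classical description of these indices (see, e.~g., \cite{slater}). The pairs form a sequence starting with $(1,1)$, in which $(u,v)$ is followed by $(u+v,v)$ or by $(u,u+v)$. The pair $(u,v)$ belongs to the numbers $t$ with $\max(u,v)\leq t<u+v$. Up to the order of entries, the pairs after $(1,1)$ are $\{q_i,jq_i+q_{i-1}\}$ with $i\geq0$, $1\leq j\leq d_i$. In particular, the entries of pairs are exactly the numbers $|\sigma_m|$.

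\begin{proposition}\label{p:cross}
(a) For every pair $(u,v)$, the words $z(1..u+v-1]$ and $z(1-u..v-1]$ are equal to the same palindrome.

(b) Let $x,y\geq0$ and $x+y>0$. The word $z(-x..y]$ is a palindrome if and only if $y\geq1$ and $x=y-v(y)$, or $x\geq1$ and $y=x-u(x)$. In this case, the first pair $(u,v)$ with $x<u$, $y<v$ satisfies $u-x=v-y$.
\end{proposition}
\noindent {\sc Proof.} (a) For $1\leq t<u+v$, we have $\theta_u\leq\theta_t\leq\theta_v$, and thus $\theta_{t-u}=\theta_t-\theta_u$ and $\theta_{v-t}=\theta_v-\theta_t$. So the second word is equal both to the first one and to its reversal.

(b) If $z(-x..y]$ is a palindrome, then $\theta_t+\theta_{y-x-t}$ is constant for $-x\leq t\leq y$; this criterion is also used in \cite{kk}. On this interval, $\theta_t$ is minimal at $0$, so it is maximal at $y-x\neq0$. This means that $y-x=v(y)$ or $x-y=u(x)$.

Conversely, let $x=y-v(y)$, and let $(u,v)$ be the first pair with $v>y$. It is preceded by $(u,v(y))$, so $v-u=v(y)$ and $u-x=v-y>0$. By (a), $z(-x..y]$ is a palindrome. The other case is symmetric. \hfill $\Box$

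\begin{definition}{\rm
The graph $\Gamma$ has the vertices $[t,m]$, where $t,m\in\mathbb Z$, with the identification
\[[-t,m]=[t,m+1]\quad\mbox{for } t\geq1.\]
There is an edge between $[t,m]$ and $[t',m]$ whenever $t<t'$ and $z(t..t']$ is a palindrome; it is called {\it crossing} if $t\leq0\leq t'$. There is also a {\it vertical} edge between each $[t,m]$ and $[t,m+1]$. We denote by $\Delta(t,m)$ the distance from $[1,0]$ to $[t,m]$.
}\end{definition}

So $\Gamma$ consists of copies $L_m=\{[t,m]:t\in\mathbb Z\}$ of the set of positions of $z$, and the {\it ray} $\{[t,m]:t\geq1\}$ is common to $L_m$ and $L_{m-1}$. Clearly,
\begin{equation}\label{e:low}
\PL(w(0..t-1])\geq\Delta(t,0)\quad\mbox{for }t\geq1.
\end{equation}
If $t\geq2$ has the pair $(u,v)$, the first, second and third {\it child} of $[t,m]$ are
\[[u+v-t,m],\qquad[v-t,m],\qquad[t-u,m-1].\]
Reversing $z$, exchanging $u$ and $v$, and renaming $[t,m]$ as $[-t,-m-1]$ preserves all the properties above and exchanges the last two children. This is the symmetry used below.

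\begin{theorem}\label{t:child}
For $t\geq2$, some child of $[t,m]$ is closer to $[1,0]$ than $[t,m]$ is.
\end{theorem}

We first observe that the children are close to each other.

\begin{proposition}\label{p:near}
Let $t\geq2$ have the pair $(u,v)$. Each of the vertices $[v-t,m-1]$ and $[t-u,m]$ is at distance at most 1 from all three children of $[t,m]$. Any two different children are joined by a walk of length at most 2 containing a vertical edge.
\end{proposition}
\noindent {\sc Proof.} The vertex $[v-t,m-1]$ is joined to the second child by a vertical edge, and to the third one by Proposition \ref{p:cross}(a). Put $y=t-v$; the first child is $[u-y,m]$. If $y\geq1$, our vertex is $[y,m]$, and the positions $y$ and $u-y$ are symmetric in the palindrome $z(1..u-1]$. If $y=0$, we use the palindrome $z(-u..0]$ in $L_{m-1}$. The case of $[t-u,m]$ is symmetric. The required walks pass through one of these two vertices. \hfill $\Box$

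\medskip
Consequently, whenever Theorem \ref{t:child} holds for $[t,m]$, we have
\begin{equation}\label{e:mono}
\Delta(t-u(t),m)\leq\Delta(t,m),\qquad\Delta(v(t)-t,m-1)\leq\Delta(t,m).
\end{equation}

\noindent {\sc Proof of Theorem \ref{t:child}.} We use induction on $k=\Delta(t,m)$. So the theorem and \eqref{e:mono} are available for vertices at distance less than $k$.

The shift of $m$ is an automorphism of $\Gamma$, so a vertical edge of a shortest path can be moved to its end. If there is such an edge, then one of $[t,m\pm1]$ is at distance $k-1$ and has a child at distance at most $k-2$. The corresponding child of $[t,m]$ is at distance at most $k-1$. From now on, assume that no shortest path to $[t,m]$ has a vertical edge.

Take a shortest path and its longest final part lying in the ray of $[t,m]$, together with the preceding edge if there is one. This part lies in $L_m$ or in $L_{m-1}$, and starts at $[1,0]$ or outside the ray. By Lemma \ref{l:tri}, we can replace it by an optimal decomposition of the factor between its ends. So we may assume that the last edge is crossing, or comes from $[t',m]$ with $1\leq t'<t$.

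Suppose that the last edge is crossing. By Proposition \ref{p:cross}(b), one of its ends is a child of the other. If $[t,m]$ were the child, then by induction its parent would have another child at distance at most $k-2$. Proposition \ref{p:near} would then give a shortest path to $[t,m]$ with a vertical edge. So the previous vertex is a child of $[t,m]$, as required.

Now let the last edge come from $[t',m]$, $1\leq t'<t$. By symmetry, assume that the pair $(u,v)$ of $t$ satisfies $u<v$. By Proposition \ref{p:cross}(a), each of the maps
\begin{equation}\label{e:maps}
j\mapsto[u+v-j,m],\qquad j\mapsto[v-j,m],\qquad j\mapsto[j-u,m-1]
\end{equation}
sends $t'$ and $t$ to adjacent vertices. If $t'\geq v$, these maps give the children of both $[t',m]$ and $[t,m]$, and we conclude by induction.

It remains to consider $t'=v-x$ and $t=v+y$, where $1\leq x<v$ and $0\leq y<u$. The second map shows that $z(-y..x]$ is a palindrome. So there is a pair $(u',v')$, equal to $(u,v)$ or earlier, such that
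\[r:=u'-y=v'-x\geq1.\]

{\it Case $u'=u$.} Here $v=v'+lu$ for some $l\geq0$, and $t'=r+lu$. We have $u(r+ju)=u$ for $1\leq j\leq l$. So $l$ applications of \eqref{e:mono} give $\Delta(r,m)\leq k-1$, and $[r,m]$ is the first child of $[t,m]$.

{\it Case $u'<u$.} Here $u\geq u'+v'>x$ and $v-u\geq v'>x$, so the pair of $t'$ is $(u,v-u)$. By induction, one of the vertices
\[[x,m],\qquad[x-u,m]=[u-x,m+1],\qquad[t'-u,m-1]\]
is at distance at most $k-2$. The first and the third of them are adjacent to children of $[t,m]$ by \eqref{e:maps}. So suppose that $\Delta(u-x,m+1)\leq k-2$.

The palindrome $z(1..v'-1]$ is a suffix of the palindrome $z(1..u-1]$, and the positions $u-x$ and $u-r$ are symmetric in this suffix. Hence $\Delta(u-r,m+1)\leq k-1$. Let $u'=u_0<u_1<\cdots<u_l=u$ be the successive values of the first entries of pairs. We have $u_j=u_{j-1}+v_j$ for a pair $(u_{j-1},v_j)$ with $v_j\geq v'\geq2$. Since $v_j\leq u_j-r<u_j$, we get $v(u_j-r)=v_j$. So \eqref{e:mono} gives, successively for $j=l,\ldots,1$,
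\[\Delta(r-u_{j-1},m)\leq\Delta(u_j-r,m+1)=\Delta(r-u_j,m)\leq k-1.\]
The last vertex obtained is $[r-u',m]=[-y,m]$, the second child of $[t,m]$. \hfill $\Box$

\medskip
For $t\geq1$, let $E(t)$ and $O(t)$ be the minima of $\Delta(t,m)$ over even and over odd $m$, respectively. A {\it $k$-split} of a number $n$ is a couple $(y,y')$ of positive integers such that $y+y'=n$, $E(y)\geq k$ and $O(y')\geq k$. By \eqref{e:low}, it gives $\PL(w(0..y-1])\geq k$.

\begin{corollary}\label{c:split}
Let $\{u,v\}$ be a pair, taken in any order, and let $(y,y')$ be a $k$-split of $u$.
\begin{itemize}
\item[(a)] Both $(y,v+y')$ and $(v+y,y')$ are $k$-splits of $u+v$. Every number $|\sigma_m|\geq u$ has a $k$-split with the first entry $y$.
\item[(b)] If $u<v$, then $(v+y',v+y)$ is a $(k+1)$-split of $u+2v$.
\end{itemize}
\end{corollary}
\noindent {\sc Proof.} For $1\leq x<u$, the number $v$ is an entry of the pair of $v+x$. So \eqref{e:mono} gives $E(v+x)\geq E(x)$ and $O(v+x)\geq O(x)$. This proves the first part of (a). The second part follows by repeating it for the pairs $\{|\sigma_l|,|\sigma_{l+1}|-|\sigma_l|\}$.

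If $u<v$, the children of $[v+y,m]$ are $[y',m]$, $[y,m\pm1]$ and $[v-u+y,m\mp1]$. By (a) for the pair $\{u,v-u\}$, we have $E(v-u+y)\geq k$. So for odd $m$ all three children are at distance at least $k$, and Theorem \ref{t:child} gives $O(v+y)\geq k+1$. In the same way, $E(v+y')\geq k+1$. \hfill $\Box$

\section{Decompositions to palindromes}\label{s:5}
Recall that $M_n$ and $M_n^*$ are the greatest palindromic lengths of prefixes and of factors of $c_n$.

\begin{theorem}\label{t:main}
Let $w$ be a characteristic word with an arbitrary directive sequence. Put $N_1=d_0$ and $N_{k+1}=|c_{3k-1}|-N_k$. Then $\PL(w(0..N_k])=k$ for all $k\geq1$, and for all $n\geq1$,
\[\left\lfloor\frac{n+4}{3}\right\rfloor\leq M_n\leq M_n^*\leq\min\left(n,\left\lfloor\frac{D_{n-1}}{3}\right\rfloor+2\right).\]
If $d_i\geq4$ for all $i$, then $M_n=M_n^*=n$.
\end{theorem}
\noindent {\sc Proof.} The upper bound is contained in Corollary \ref{c:upper}.

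By Theorem \ref{t:child}, for $t\geq2$ we can have $\Delta(t,m)\leq1$ only if $[1,0]$ is a child of $[t,m]$. The pair of $q_2$ is $\{q_1,q_2\}$ and $q_1\geq2$, so for $t=q_2$ this requires $m=\pm1$. The pair of $q_2+q_1$ is $\{q_2,q_2+q_1\}$, so for $t=q_2+q_1$ it is impossible. Thus
\begin{equation}\label{e:base}
(q_2,q_2+q_1)\mbox{ is a 2-split of }2q_2+q_1.
\end{equation}
Note that $2q_{i+1}+q_i=|\sigma_{D_{i+1}+2}|\leq q_{i+3}$, and that $N_2+1=q_2$. So $q_4$ has a 2-split with the first entry $N_2+1$.

Suppose that $q_{3k-2}$ has a $k$-split with the first entry $N_k+1$. Apply Corollary \ref{c:split}(b) to the pair $\{q_{3k-2},q_{3k-1}\}$, and then Corollary \ref{c:split}(a). We obtain a $(k+1)$-split of $q_{3k+1}$ with the first entry
\[q_{3k-1}+q_{3k-2}-(N_k+1)=N_{k+1}+1.\]
So $\PL(w(0..N_k])\geq k$ for all $k$. The converse inequality holds since $w(0..N_1]=a^{d_0}$ and the positions $N_k$, $N_{k+1}$ are symmetric in the palindrome $c_{3k-1}$. In particular, $M_1=1$ and $M_{3k-1}\geq k+1$, which is the stated lower bound.

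Now let $d_i\geq4$ for all $i$. We show by induction that $q_i-q_{i-1}$ has an $i$-split. For $i=1$, take $(d_0-1,1)$. If $(y,y')$ is an $i$-split of $q_i-q_{i-1}$, then $(y,y'+q_{i-1})$ and $(y+q_{i-1},y')$ are $i$-splits of $q_i$. Apply Corollary \ref{c:split}(b) to both of them, with $v=q_i+q_{i-1}$. The first one gives $O(v+y)\geq i+1$, and the second one gives $E(v+y')\geq i+1$. So $(v+y',v+y)$ is an $(i+1)$-split of $3q_i+q_{i-1}\leq q_{i+1}-q_i$, and Corollary \ref{c:split}(a) completes the induction. An $n$-split of $q_n-q_{n-1}$ gives $M_n\geq n$. \hfill $\Box$

\begin{corollary}\label{c:fibo}
Conjecture \ref{c:fib} is true. For the Fibonacci word,
\[\left\lfloor\frac{n+4}{3}\right\rfloor\leq M_n\leq M_n^*\leq\left\lfloor\frac{n+5}{3}\right\rfloor,\]
and the greatest palindromic length of its prefixes, as well as of its factors, of length at most $N$ is $\ln N/(3\ln\varphi)+O(1)$.
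\end{corollary}
\noindent {\sc Proof.} Here $N_1=q_0$ and $N_{k+2}-N_k=q_{3k+3}-q_{3k}=q_{3k+2}+q_{3k-1}$. So $N_{2k+1}=q_0+q_2+q_5+\cdots+q_{6k-1}$, which is the number from the conjecture. The rest follows from Theorem \ref{t:main} and Corollary \ref{c:upper}, since $D_n=n$ and $\ln q_n=n\ln\varphi+O(1)$. \hfill $\Box$

\begin{example}{\rm
The prefixes of the Fibonacci word of lengths $1$, $2$, $17$, $70$, $305$, $1290$, $5473$ have palindromic lengths $1,2,\ldots,7$.
}\end{example}

We turn to the bound in terms of the length alone. Put $\lambda=2+\sqrt3$.

\begin{theorem}\label{t:log}
Every non-empty factor $W$ of a Sturmian word satisfies $\PL(W)\leq\log_\lambda|W|+6$. The characteristic word with the directive sequence $(2,1,2,1,\ldots)$ has, for each $k\geq1$, a prefix shorter than $\lambda^k$ whose palindromic length is at least $k$.
\end{theorem}

Thus the shortest Sturmian factor of palindromic length at least $k$ has length between $\lambda^{k-6}$ and $\lambda^k$. The upper bound needs all four inequalities of Theorem \ref{t:cuts}.

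\begin{proposition}\label{p:log}
For every directive sequence and all $i\geq0$, we have $p(D_i)\leq\log_\lambda q_i+4$.
\end{proposition}
\noindent {\sc Proof.} Since $p(D_i)\leq i$, we may assume that $i\geq3$. Let $\tilde q_i\leq q_i$ be the lengths of the standard words for the sequence $(\min(d_i,6))$, and put $r_i=\tilde q_{i-1}/\tilde q_i$. With $d=\min(d_i,6)$ and $r=r_i$, we have
\[\tilde q_{i+1}=(d+r)\tilde q_i,\qquad r_{i+1}=\frac1{d+r},\qquad\frac17\leq r\leq\frac78.\]
For a function $f$, put $f^{[d]}(r)=(d+r)f(1/(d+r))$. If $f(r)=A+Br$, this is $A(d+r)+B$.

Let $\mu=\lambda^{1/3}=1.55113\ldots$ and
\[h(r)=\min\big(1+(\lambda-3)r,\ \mu^{-2}(\lambda-1+r)\big).\]
For $0\leq r\leq1$, we claim that $h(r)\geq1+r/2$ and
\begin{equation}\label{e:h}
h^{[1]}\geq\mu h,\qquad h^{[2]}\geq\mu^2h,\qquad h^{[d]}(r)=d+\lambda-3+r\quad(d\geq3).
\end{equation}
The bound $1+r/2$ and the formula for $d\geq3$ follow by comparing linear functions. The two functions whose minimum is $h^{[1]}$ are $\sqrt3+r$ and $\mu(1+(\lambda-3)r)$, and the second one is the smaller. For $h^{[2]}$, they are $\lambda-1+r\geq\mu^2h(r)$ and a function exceeding $2.686+1.135r$. The latter exceeds $\mu^2(1+(\lambda-3)r)$ for $r\leq0.4$, and $\lambda-1+r$ for $r\geq0.4$.

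We say that $(i,k)$ is in one of the following {\it states} if the respective conditions hold. Each state has a {\it weight} $f(r)$.
\[
\begin{array}{l|l|l}
\mbox{state}&\mbox{conditions}&\mbox{weight}\\\hline
S_j,\ -2\leq j\leq0&p(D_i+j)\leq k&\mu^{j+2}h(r)\\
S_j,\ 1\leq j\leq3&p(D_i+j)\leq k&\lambda+j-1+r\\
T_1&S_2,\ p(D_i-2)\leq k-1,\ r_i\geq1/5&5+2.3r\\
T_2&S_3,\ p(D_i-2)\leq k-1,\ r_i\leq1/4&\lambda+2+(\lambda+1)r\\
T_3&S_3,\ p(D_i-1)\leq k-1,\ r_i\leq1/3&7.3+5r
\end{array}
\]
We show that if $(i,k)$ is in a state of weight $f$, then for some $\kappa\in\{0,1,2\}$, the couple $(i+1,k+\kappa)$ is in a state of weight $f_*$ such that
\begin{equation}\label{e:step}
f(r)\leq\lambda^{-\kappa}f_*^{[d]}(r).
\end{equation}

From $S_j$ with $j\leq0$ and $d\leq2$, pass to $S_{j-d}$ with $\kappa=0$ if $j-d\geq-2$. Otherwise use \eqref{e:B} to pass to $S_{j-d+3}$ with $\kappa=1$. In both cases \eqref{e:step} follows from \eqref{e:h}.

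From $S_j$ with $j\geq0$ and $d\geq j+3$, use \eqref{e:A} to pass to $S_1$ with $\kappa=1$. Here $f(r)\leq\lambda+j-1+r<d+r<\lambda^{-1}f_*^{[d]}(r)$.

From $S_j$ with $j\geq1$ and $d\leq j+2$, pass to $S_{j-d}$ with $\kappa=0$. Then $f_*^{[d]}(r)$ is at least
\[
\begin{cases}
(\lambda+j-d-1)(d+r)+1&\mbox{if } d<j,\\
\mu^{j-1}\lambda(1+r/2)&\mbox{if } j\leq d\leq2,\\
\mu^{j-d+2}(d+\lambda-3+r)&\mbox{if } d\geq3,
\end{cases}
\]
and each of these expressions is at least $\lambda+j-1+r$.

The remaining transitions are listed in Table \ref{tab}. In the rows with $\kappa=0$, the conditions on $p$ are just rewritten using $D_{i+1}=D_i+d$. In the other rows, the bound on $p(D_{i+1}+2)$ or $p(D_{i+1}+3)$ is \eqref{e:C} or \eqref{e:D}. The additional condition on $p$ in a new state $T_l$ is obtained by rewriting, preceded by \eqref{e:B} if we start from $S_{-2}$ or $S_{-1}$. The conditions on $r_{i+1}$ follow from $1/(d+1)\leq r_{i+1}\leq1/d$. In each row, \eqref{e:step} is a comparison of two linear functions on the indicated range of $r$. All transitions for $d=6$ use only \eqref{e:A}, \eqref{e:C} or \eqref{e:D}, so they are valid for every $d_i\geq6$.

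\begin{table}[ht]
\[
\begin{array}{l|c|c|c|l}
\mbox{state, weight and range}&d&\mbox{new state}&\kappa&\lambda^{-\kappa}f_*^{[d]}(r)\geq\\\hline
S_{-2},\quad r\leq7/8&3&T_1&2&1.24+0.35r\\
f\leq1.136+0.416r&\geq4&S_2&2&1.43+0.33r\\\hline
S_{-1},\quad r\leq7/8&3&T_3&2&1.93+0.52r\\
f\leq1.762+0.645r&4&T_2&2&1.98+0.41r\\
&\geq5&S_3&2&2.12+0.41r\\\hline
T_1,\quad 1/5\leq r\leq7/8&1&S_1&0&4.73+3.73r\\
f=5+2.3r&2&S_0&0&5.78+2.89r\\
&3&S_{-1}&0&5.78+1.55r\\
&4&T_1&1&5.97+1.33r\\
&\geq5&S_2&1&6.60+1.26r\\\hline
T_2,\quad r\leq1/4&1&S_2&0&f(r)\\
f\leq5.733+4.733r&2&S_1&0&8.46+3.73r\\
&3&S_0&0&8.97+2.40r\\
&4&S_{-1}&0&7.33+1.55r\\
&\geq5&S_2&1&6.607+1.267r\\\hline
T_3,\quad r\leq1/3&1&T_1&0&f(r)\\
f=7.3+5r&2&S_1&0&8.46+3.73r\\
&3&S_0&0&8.97+2.40r\\
&4&T_3&1&9.16+1.95r\\
&5&T_2&1&8.94+1.53r\\
&6&S_3&1&9.48+1.53r
\end{array}
\]
\caption{The remaining transitions. Decimals in the last column are rounded down.}\label{tab}
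\end{table}

Start with $(3,3)$, which is in the state $S_0$. By \eqref{e:step}, the quantity $\lambda^{-k}\tilde q_if(r_i)$ does not decrease along the transitions. Initially $\tilde q_3f(r_3)\geq5\mu^2>12$, and all weights are less than 9 on their ranges. So for every $i\geq3$ we reach a couple $(i,k)$ with $k\leq\log_\lambda q_i+3$. Every state implies $p(D_i-2)\leq k$, and \eqref{e:B} gives $p(D_i)\leq k+1$. \hfill $\Box$

\medskip
\noindent {\sc Proof of Theorem \ref{t:log}.} Choose $i\geq0$ with $q_i\leq|W|<q_{i+1}$. By Corollary \ref{c:upper} and Proposition \ref{p:log}, we have $\PL(W)\leq p(D_i)+2\leq\log_\lambda|W|+6$.

For the sequence $(2,1,2,1,\ldots)$, the case $k=1$ is obvious. We have $q_{2k+1}=2q_{2k}+q_{2k-1}$, so \eqref{e:base} and Corollary \ref{c:split}(b) show that $q_{2k-1}$ has a $k$-split for every $k\geq2$. This gives a prefix shorter than $q_{2k-1}$ of palindromic length at least $k$. Finally, $q_{-1}=1$, $q_1=3$ and $q_{2k+1}=4q_{2k-1}-q_{2k-3}$. Since $\lambda=4-1/\lambda$, all ratios $q_{2k+1}/q_{2k-1}$ are less than $\lambda$, and $q_{2k-1}<\lambda^k$. \hfill $\Box$

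\begin{remark}{\rm
The word $w$ is a product of the words $s_{i+1}$ and $s_i$, so each of its factors of length $2q_{i+1}$ contains $s_i$. Since $N_k<q_{3k-2}$, Theorem \ref{t:main} and Lemma \ref{l:tri} show that every Sturmian word, characteristic or not, has a prefix of length at most $2q_{3k-1}$ and of palindromic length at least $k/2$. We do not know whether the loss of the factor 2 here is necessary. The exact value of $M_n^*$ for an arbitrary directive sequence is not determined here either.
}\end{remark}

\end{document}
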